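\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A nonlinear Zhislin theorem]{A nonlinear Zhislin theorem: infinitely many standing waves for Schr\"odinger equations with many-body Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35Q55, 58E05, 81V70}
\keywords{Standing wave, many-body Coulomb potential, saturable nonlinearity, essential spectrum, Morse index, compactness}

\begin{document}

\begin{abstract}
By Zhislin's theorem, the Hamiltonian of $n$ electrons and fixed nuclei of total charge $Z>n-1$ has infinitely many bound states. We prove a counterpart at a fixed frequency for the focusing nonlinear Schr\"odinger equation with this potential. The nonlinearity is saturable or of subcritical power type, and it reaches into the essential spectrum. If $n\le 11$, or the nuclei are collinear, or $Z>(n-1)^2/4$, we obtain infinitely many standing waves, with energies growing linearly, at every frequency below the essential spectrum, eigenvalues included. For arbitrary $n$ and arbitrary nuclei with $Z>n-1$ we obtain them at all frequencies close to the ionization threshold. We also show that, for all but finitely many $Z$, the standing waves of bounded energy form a compact set. The main step is to prove that a loss of compactness produces a static equilibrium of classical electrons around a point nucleus.
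\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with real solutions $u\in H^1(\R^N)$ of
$$
-\Delta u+V(x)u-\lambda u=f(u),\quad x\in\R^N. \leqno{(E)_\lambda}
$$
For $f(u)=-g(u^2)u$ they are the profiles of the standing waves $\psi=e^{-i\lambda t}u$ of the equation
$$
i\psi_t=-\Delta\psi+V(x)\psi+g(|\psi|^2)\psi .
$$
Throughout, $N=3n$ and $V$ is the many-body Coulomb potential
\begin{equation}\label{V}
V(x)=-\sum_{i=1}^n\sum_{\alpha=1}^K\frac{Z_\alpha}{|x_i-R_\alpha|}+\sum_{1\le i<l\le n}\frac1{|x_i-x_l|},\quad x=(x_1,\dots,x_n)\in(\R^3)^n,
\end{equation}
where $R_\alpha\in\R^3$ and $Z_\alpha>0$. We put $Z:=\sum_\alpha Z_\alpha$. Let $E_m$ be the bottom of the spectrum of the corresponding operator with $m$ electrons, with no permutation symmetry imposed, and let $E_0:=0$. Then $E_m\le E_{m-1}$ and
$$
\sigma_{\rm ess}(-\Delta+V)=[\nu,\infty),\qquad \nu:=E_{n-1}.
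$$
Zhislin \cite{Zh} proved that there are infinitely many eigenvalues below $\nu$ if $Z>n-1$.

The potential \eqref{V} belongs to the Kato class, but it has no limit at infinity and its singular set is unbounded. Its atomic version is the motivating example of \'Cwiszewski and Kokocki \cite{CK}. They use the Conley index to find a nonzero solution of $(E)_\lambda$ for Kato class potentials, with saturable nonlinearities in mind. Their compactness comes from a hypothesis, denoted there by $(f3)$, which for $f$ independent of $x$ reads
\begin{equation}\label{CKcond}
\lambda+\operatorname{Lip}(f)<\nu .
\end{equation}
We study what happens when the nonlinearity does reach the essential spectrum. Then the equations at infinity, in which some of the electrons have left the nuclei, may have solutions of their own. Almost nothing is known about these solutions or their energies.

Let $F(s):=\int_0^sf(t)\,dt$ and $G(s):=\frac12sf(s)-F(s)$. The following conditions are assumed in the whole paper.
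\begin{itemize}
\item[$(F1)$] $f\in C^1(\R)$ is odd and $f'(0)=0$.
\item[$(F2)$] $f(s)/s$ is strictly increasing on $(0,\infty)$. Its limit at infinity is denoted by $a\in(0,\infty]$.
\item[$(F3)$] There is $p\in[1,\frac{N+2}{N-2})$ such that $|f'(s)|\le C(1+|s|^{p-1})$. If $p>1$, then also $\liminf_{s\to\infty}G(s)/s^{p+1}>0$.
\end{itemize}
The main examples are the saturable nonlinearities and the subcritical powers,
\begin{equation}\label{examples}
f(s)=\frac{as^3}{1+s^2},\qquad f(s)=as\,(1-e^{-s^2}),\qquad f(s)=|s|^{p-1}s\quad (p>1).
\end{equation}
The solutions of $(E)_\lambda$ are the critical points of the energy
$$
J(u):=\frac12\int_{\R^N}\big(|\nabla u|^2+(V-\lambda)u^2\big)\,dx-\int_{\R^N}F(u)\,dx .
$$
If $\mu<\nu$ and $P$ is a bounded function tending to zero at infinity, we denote by $d(V-P,\mu)$ the total multiplicity of the eigenvalues of $-\Delta+V-P$ in $(-\infty,\mu]$. Our first result is the following.

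\begin{theorem}\label{th1}
Let $Z>n-1$ and $\lambda<\nu<\lambda+a$. Suppose that one of the following holds:
\begin{itemize}
\item[$(i)$] $n\le 11$;
\item[$(ii)$] the points $R_1,\dots,R_K$ lie on a line;
\item[$(iii)$] $Z>(n-1)^2/4$;
\item[$(iv)$] $n\ge12$ and $\lambda+a<E_{n-12}$.
\end{itemize}
Then there are constants $c,C,\gamma>0$ such that, for every $k\ge1$, equation $(E)_\lambda$ has an exponentially decaying solution $u_k\in H^2(\R^N)$ with
\begin{equation}\label{energy}
ck-C\le J(u_k)\le\gamma k
\end{equation}
and $d(V-f'(u_k),\lambda)\ge k$. In particular, $(E)_\lambda$ has infinitely many solutions.
\end{theorem}

The number $\lambda$ may be an eigenvalue of $-\Delta+V$, and no nonresonance condition is imposed on $\lambda+a$. Case $(i)$ covers all neutral and positively charged molecules with at most eleven electrons, whatever their shape. Case $(ii)$ covers atoms and diatomic molecules with any number of electrons. Near the ionization threshold, Zhislin's condition is the only hypothesis on $V$ that we need.

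\begin{theorem}\label{th2}
Let $n$ and the nuclei be arbitrary, with $Z>n-1$. Assume that $F(s)/s^6\to\infty$ as $s\to0$, which is true for each nonlinearity in \eqref{examples}. Then there is $\lambda_0<\nu$ such that, for every $\lambda\in(\lambda_0,\nu)$, equation $(E)_\lambda$ has exponentially decaying solutions $u_k\in H^2(\R^N)$, $k\ge1$, satisfying \eqref{energy} with constants independent of $k$.
\end{theorem}

The same analysis shows that, for almost all nuclear charges, the set of standing waves is compact at bounded energy without any condition like \eqref{CKcond}. Here $Z>n-1$ is not assumed.

\begin{theorem}\label{th3}
For each $n$ there is a finite set $\mathcal Z_n\subset\R$, depending only on $n$, with the following property. If $Z\notin\mathcal Z_n$, $\lambda<\nu$ and $\Lambda>0$, then the solutions of $(E)_\lambda$ with $J(u)\le\Lambda$ form a compact subset of $H^2(\R^N)$. They satisfy $|u(x)|\le Ce^{-\kappa|x|}$ with common constants $C,\kappa>0$.
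\end{theorem}

We do not know whether the conclusion of Theorem \ref{th1} holds without any of the conditions $(i)$--$(iv)$. Remark \ref{polygon} explains where our argument stops.

For potentials that have a limit at infinity there is a large literature. Asymptotically linear equations are treated, for instance, in \cite{JT}, and resonance with the bottom of the essential spectrum is studied for Kato--Rellich potentials in \cite{Li}. For power nonlinearities and slowly decaying wells, a finite number of solutions is obtained in \cite{CW,Pe}. Infinitely many positive solutions for slowly decaying barriers are constructed in \cite{WY,CPS}. The work closest to ours is that of Cerami, Devillanova and Solimini \cite{CDS}. They find infinitely many solutions when $f$ is a power and $V$ is a $C^1$ potential that increases slowly to its limit, with angular derivatives controlled by the radial one. None of these results applies to \eqref{V} when $n\ge2$. For a single nucleus one can work with rotation invariant functions and use the compact embedding of \cite{Li82}. This is not possible for a general molecule, and the axial symmetry in case $(ii)$ does not give a compact embedding. We are not aware of an earlier result giving infinitely many standing waves of a prescribed frequency for molecular potentials with $n\ge 2$.

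From \cite{CDS} we take the general scheme: solve compact approximate problems, and use local Pohozaev identities to prevent their solutions from escaping to infinity. In \cite{CDS} the force $-\nabla V$ points inward far from the origin. This is false for \eqref{V}, since the electrons repel each other, and they may escape at several different scales. We deal with this in three steps. First, we regularize the problem by letting the nuclear charge grow very slowly with the distance. A Pohozaev identity at the smallest diverging scale then shows that any loss of compactness produces an exact equilibrium of classical point charges. Second, we bound the nuclear charge in such an equilibrium. This is where the number eleven comes from. The idea of testing the equations against well-chosen multipliers is in the spirit of Lieb's ionization bound \cite{Lieb}. Third, when equilibria cannot be excluded, we show that near the threshold the escaping part carries at most half of the Morse index. The part that remains must then have large energy.

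Section \ref{s2} collects estimates for the many-body operator, and Section \ref{s3} deals with classical equilibria. The regularized equation is solved in Section \ref{s4}. Uniform estimates for its solutions are proved in Section \ref{s5}, and their compactness is studied in Section \ref{s6}. The main results are proved in Section \ref{s7}. The known theorems that we use are stated in the Appendix.

\section{Properties of the many-body operator}\label{s2}
Integrals are over $\R^N$ unless indicated otherwise, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. Let $W$ be the sum of the absolute values of the terms in \eqref{V}, and let
$$
q_V(v):=\int\big(|\nabla v|^2+Vv^2\big),\qquad q(v):=q_V(v)-\lambda\|v\|_2^2 .
$$
The function $W$ is in the Kato class. Hardy's inequality in $\R^3$ gives
\begin{equation}\label{hardy}
\|Wv\|_2\le C\|\nabla v\|_2,\qquad q_V(v)\ge\tfrac12\|\nabla v\|_2^2-C\|v\|_2^2,\qquad v\in H^1(\R^N),
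\end{equation}
and $-\Delta+V$ is self-adjoint on $H^2(\R^N)$. If $\chi_1,\chi_2,\dots$ are finitely many Lipschitz functions with $\sum\chi_i^2=1$, then we have the localization formula
\begin{equation}\label{ims}
q_V(v)=\sum_iq_V(\chi_iv)-\int\sum_i|\nabla\chi_i|^2v^2 .
\end{equation}
For $1\le m\le n$ and $T>0$ let
$$
\Omega_m(T):=\{x\in\R^N \mid |x_i|>T\text{ for at least $m$ indices }i\}.
$$

\begin{lemma}\label{channel}
There are $C,T_0>0$ such that $q_V(v)\ge(E_{n-m}-C/T)\|v\|_2^2$ whenever $T\ge T_0$ and $v\in H^1(\R^N)$ vanishes outside $\Omega_m(T)$.
\end{lemma}
\begin{proof}
Choose functions $\theta_0,\theta_1$ on $\R^3$, with gradients bounded by $C/T$, such that $\theta_0^2+\theta_1^2=1$, $\theta_0(z)=0$ for $|z|\ge T$, and $\theta_1(z)=0$ for $|z|\le T/2$. For $S\subset\{1,\dots,n\}$ put $\chi_S(x):=\prod_{i\in S}\theta_1(x_i)\prod_{i\notin S}\theta_0(x_i)$. Then $\sum_S\chi_S^2=1$, and $\chi_Sv=0$ unless $|S|\ge m$. In $q_V(\chi_Sv)$ we drop the kinetic energy of the electrons in $S$ and all repulsion terms involving them. Their attraction to the nuclei is at least $-C/T$ on the support of $\chi_S$. Hence $q_V(\chi_Sv)\ge(E_{n-|S|}-C/T)\|\chi_Sv\|_2^2$. Since $E_{n-|S|}\ge E_{n-m}$, the lemma follows from \eqref{ims}.
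\end{proof}

We record some consequences of $(F1)$--$(F3)$. We have $f'\ge0$. The even function $G$ is positive and nondecreasing on $(0,\infty)$, and $F(s)/s^2$ increases there from $0$ to $a/2$. If $p=1$, then $a<\infty$. If $p>1$, then $G(s)\ge c|s|^{p+1}$ for $|s|\ge1$. Every solution of $(E)_\lambda$ satisfies $J(u)=\int G(u)$. The next lemma bounds Morse indices by this integral.

\begin{lemma}\label{index}
Let $u\in H^1(\R^N)$ be bounded and tend to zero at infinity.
\begin{itemize}
\item[$(i)$] For every $c_0>0$ there is $K_0>0$, depending only on $c_0$, $f$ and $N$, such that the form $c_0\|v\|_{H^1}^2-\int f'(u)v^2$ is positive definite on a subspace of $H^1(\R^N)$ of codimension at most $K_0\int G(u)$.
\item[$(ii)$] For every $\mu<\nu$ there is $C_\mu>0$, independent of $u$, such that
$$d(V-f'(u),\mu)\le C_\mu\Big(1+\int G(u)\Big).$$
\end{itemize}
\end{lemma}
\begin{proof}
We claim that $(f'(s)-c_0/2)_+^{N/2}\le CG(s)$ for all $s$. The left side vanishes near $s=0$, and $G$ is bounded below away from $0$. This settles the case $p=1$. If $p>1$, we also use $(p-1)N/2\le p+1$. Now $(i)$ follows from the Cwikel--Lieb--Rozenblum inequality (A4), applied to the potential $c_0^{-1}(f'(u)-c_0/2)_+$.

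For $(ii)$ take $\mu'\in(\mu,\nu)$. The spectral subspace of $-\Delta+V$ for $[\mu',\infty)$ has finite codimension. On it $q_V(v)-\mu\|v\|_2^2\ge(\mu'-\mu)\|v\|_2^2$. A convex combination with \eqref{hardy} gives $q_V(v)-\mu\|v\|_2^2\ge c_0\|v\|_{H^1}^2$ there, for some $c_0>0$. It remains to apply $(i)$.
\end{proof}

\section{Equilibria of classical electrons}\label{s3}
Let $m\ge1$ and $Q\in\R$. An \emph{equilibrium with $m$ electrons and charge $Q$} consists of distinct points $z_1,\dots,z_h\in\R^3\setminus\{0\}$ and positive integers $m_1,\dots,m_h$ with sum $m$, such that
\begin{equation}\label{equil}
Q\,\frac{z_i}{|z_i|^3}=\sum_{l\ne i}m_l\,\frac{z_i-z_l}{|z_i-z_l|^3},\qquad i=1,\dots,h .
\end{equation}
Thus several electrons may share a point, and the forces between them are then disregarded.

\begin{proposition}\label{classical}
For each $m$, only finitely many numbers $Q$ are charges of equilibria with $m$ electrons. Moreover, every equilibrium satisfies:
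\begin{itemize}
\item[$(i)$] $Q\le m-1$ if $m\le 11$;
\item[$(ii)$] $Q\le(m-1)/4$ if the points $z_i$ lie on a line through the origin;
\item[$(iii)$] $Q\le(m-1)^2/4$.
\end{itemize}
\end{proposition}
\begin{proof}
There are finitely many choices of the weights $m_i$. Fix one, and put $A:=\sum_{i<l}m_im_l/|z_i-z_l|$ and $B:=\sum_im_i/|z_i|$. Then \eqref{equil} means that $\nabla A=Q\nabla B$. Both functions are homogeneous of degree $-1$, so $A=QB$ at such a point. Hence $Q$ is a critical value of the smooth semialgebraic function $A/B$. There are finitely many such values by the semialgebraic Sard theorem \cite[Th.~9.6.2]{BCR}.

In proving the inequalities we may assume that $Q>0$, so that $h\ge2$. After renumbering and rescaling, $|z_1|=1\le|z_l|$ for all $l$. For $l\ge2$ let
$$
d_l:=|z_l-z_1|,\qquad \varrho_l:=|z_l|,\qquad s_l:=\varrho_l^2-1\ge0 .
$$
Sums over $l$ below run over $l\ge2$, so that $\sum m_l\le m-1$. The scalar product of the first equation in \eqref{equil} with $2z_1$ gives
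\begin{equation}\label{cl1}
2Q=\sum m_l\Big(\frac1{d_l}-\frac{s_l}{d_l^3}\Big).
\end{equation}
In the collinear case $z_l=t_lz_1$ with $|t_l|\ge1$, and $Q=\sum m_l(1-t_l)/|1-t_l|^3$. This proves $(ii)$.

Next let $X_1:=0$ and $X_l:=(z_l-z_1)/d_l$. These are subgradients of the convex function $|\cdot-z_1|$, so $(X_i-X_l)\cdot(z_i-z_l)\ge0$ for all pairs. Multiply the $i$th equation in \eqref{equil} by $m_iX_i$ and sum over $i$. The right side becomes $\sum_{i<l}m_im_l(X_i-X_l)\cdot(z_i-z_l)/|z_i-z_l|^3$. Keeping only the pairs with $i=1$ and using $m_1\ge1$, we obtain
\begin{equation}\label{cl2}
\sum\frac{m_l}{d_l^2}\le Q\sum m_l\omega_l,\qquad\text{where}\quad \omega_l:=\frac{z_l\cdot X_l}{\varrho_l^3}=\frac{d_l^2+s_l}{2d_l\varrho_l^3}\in(0,1].
\end{equation}
By \eqref{cl1}, the Cauchy--Schwarz inequality and \eqref{cl2}, we have $4Q^2\le(m-1)^2Q$. This is $(iii)$.

For $(i)$ we need two elementary inequalities. The first is
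\begin{equation}\label{cl3}
\tfrac32\omega_l-s_l/d_l^3\le\tfrac34\min\{d_l,2\}.
\end{equation}
The left side is at most $3/2$, because $\omega_l\le1$. It is at most $3d_l/4$, because $\varrho_l^3\ge1+s_l$ and therefore
$$
\tfrac32\omega_l-\tfrac34d_l\le\frac{3}{4d_l}\cdot\frac{s_l(1-d_l^2)}{1+s_l}\le\frac{s_l}{d_l^3}.
$$
The second inequality is
\begin{equation}\label{cl4}
\Theta(d):=\frac1d-\frac3{20d^2}+\frac34\min\{d,2\}<2,\qquad d>0 .
\end{equation}
This is clear for $d\ge2$. For $d\le2$ it says that
$$
P(d):=3-20d+40d^2-15d^3=3-5d(2-3d)(2-d)>0 .
$$
On $(0,\frac25]$ we have $P(d)\ge3-20d+34d^2>0$, since the discriminant is $-8$. On $[\frac25,2]$ we have $d(2-3d)\le\frac8{25}$ and $0\le2-d\le\frac85$, so $P(d)\ge3-\frac{64}{25}>0$.

Now let $t:=\max\{1,Q/10\}$ and $\beta:=3/(20t)$, so that $\beta Q\le3/2$. Combining \eqref{cl1} with $\beta$ times \eqref{cl2}, and then using \eqref{cl3} and \eqref{cl4}, we get
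$$
2Q\le\sum m_l\Big(\frac1{d_l}-\frac\beta{d_l^2}+\frac34\min\{d_l,2\}\Big)\le\sum m_l\,t\,\Theta(td_l)<2t(m-1).
$$
If $Q>10$, this gives $m>11$. Hence for $m\le11$ we have $t=1$ and $Q<m-1$.
\end{proof}

\begin{remark}\label{polygon}
Some restriction on $m$ is necessary in $(i)$. The regular $m$-gon is an equilibrium with charge $Q=\frac14\sum_{l=1}^{m-1}1/\sin(\pi l/m)$, which grows like $(m\log m)/2\pi$. It is known to exceed $m$ for $m\ge473$; see \cite{CGL} and the references given there. We do not claim that eleven is optimal. Any improvement of $(i)$ carries over to cases $(i)$ and $(iv)$ of Theorem \ref{th1} with the same proof.
\end{remark}

\section{The regularized equation}\label{s4}
From now on $\lambda<\nu$. For $\ve\in(0,1]$ define
$$
w_\ve(t):=\ve\log(1+t^3)+e^{-1/\ve^2}t^3,\qquad U_\ve(x):=\sum_{i=1}^n\int_0^{|x_i|}\frac{w_\ve(t)}{t^2}\,dt ,
$$
and put $w_0:=0$, $U_0:=0$. Adding $U_\ve$ to $V$ increases the nuclear charge felt at distance $t$ by $w_\ve(t)$. The function $U_\ve$ is $C^1$ and nonnegative. It tends to infinity with $|x|$ if $\ve>0$, and it tends to zero locally uniformly as $\ve\to0$.

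\begin{lemma}\label{slow}
We have $|\nabla U_\ve|\le C\ve(1+U_\ve)$. If $\ve_j\to0$ and $\rho_j\to\infty$, then there is $\tau\in[0,\infty]$ such that, along a subsequence, $w_{\ve_j}(t\rho_j)\to\tau$ uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
Write $\eta:=e^{-1/\ve^2}$. Then $w_\ve(t)/t^2\le C\ve+\eta t$ and $U_\ve(x)\ge\eta|x|^2/2$. Since $\sqrt\eta\le C\ve$, the first claim follows. For the second we may assume that $3\ve_j\log\rho_j\to\tau\in[0,\infty]$. The first term of $w_{\ve_j}(t\rho_j)$ then tends to $\tau$. The second term is nonnegative, and it tends to zero if $\tau<\infty$.
\end{proof}

Let $r:=p$ if $p>1$. If $p=1$, fix any $r\in(1,\frac{N+2}{N-2})$. Put $f_\ve(s):=f(s)+\ve|s|^{r-1}s$, and define $F_\ve$, $G_\ve$ from $f_\ve$ in the same way as $F$, $G$ from $f$. Thus
$$G_\ve(s)=G(s)+\ve\Big(\frac12-\frac1{r+1}\Big)|s|^{r+1}.$$
On the Hilbert space $X_\ve:=\{u\in H^1(\R^N)\mid\int U_\ve u^2<\infty\}$ we consider the $C^2$ functional
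$$
J_\ve(u):=\frac12q(u)+\frac12\int U_\ve u^2-\int F_\ve(u).
$$
We have $J_0=J$. The critical points of $J_\ve$ solve
\begin{equation}\label{reg}
-\Delta u+(V+U_\ve-\lambda)u=f_\ve(u)
\end{equation}
and satisfy $J_\ve(u)=\int G_\ve(u)$.

If the nuclei are collinear, we place the origin on their line. We then call a function \emph{axially symmetric} if it is invariant under simultaneous rotations of $x_1,\dots,x_n$ about this line.

\begin{proposition}\label{exist}
Let $Z>n-1$ and $\lambda<\nu<\lambda+a$. There is $\gamma=\gamma(\lambda)>0$ with the following property. For every $k\ge1$ and all sufficiently small $\ve>0$, the functional $J_\ve$ has a critical point $u$ with $J_\ve(u)\le\gamma k$ such that
\begin{equation}\label{negative}
q(v)-\int f_\ve'(u)v^2\le0\quad\text{for all $v$ in some $k$-dimensional subspace of }H^1(\R^N).
\end{equation}
If the nuclei are collinear, $u$ can be chosen axially symmetric. If $F(s)/s^6\to\infty$ as $s\to0$, then $\gamma$ can be chosen so that $\gamma(\lambda)\to0$ as $\lambda\uparrow\nu$.
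\end{proposition}
\begin{proof}
We begin with a test space. By (A1), $\nu$ is a simple eigenvalue of the operator with $n-1$ electrons, with a positive, bounded and continuous eigenfunction. Fix $\mu\in(\nu-\lambda,a)$ and put $\mu':=(\mu-\nu+\lambda)/3$. Multiplying the eigenfunction by a wide radial cutoff and normalizing in $L^2$, we get a compactly supported function $\chi(x_1,\dots,x_{n-1})$ with energy at most $\nu+\mu'$. For $n=1$ we take $\chi=1$. Fix a radial $\varphi\in C_c^\infty(\R^3)$ with $\varphi\ge0$ and unit $L^2$ norm, and define $L$ by $L^{-2}\int_{\R^3}|\nabla\varphi|^2=\mu'$. Let
$$
\psi_t(x):=\chi(x_1,\dots,x_{n-1})\,\varphi\big((x_n-te)/L\big),
$$
where $e$ is a unit vector. In the collinear case we take $e$ along the axis, and then $\psi_t$ is axially symmetric.

We have $\|\psi_t\|_2^2=L^3$. The terms of $V$ that contain $x_n$ tend to zero uniformly on the support of $\psi_t$ as $t\to\infty$. Hence $q(\psi_t)<\mu L^3$ for large $t$. Choose $k$ such values of $t$ for which the supports are disjoint, and let $Y$ be the span of the corresponding functions. For small $\ve$ each of them satisfies $q(\psi_t)+\int U_\ve\psi_t^2\le\mu L^3$. Therefore
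\begin{equation}\label{gamma}
\max_YJ_\ve\le\gamma k,\qquad\text{where}\quad\gamma:=\sup_{s>0}\Big(\frac12\mu L^3s^2-\int F(s\psi_0)\Big).
\end{equation}
The number $\gamma$ is finite, because $s^{-2}\int F(s\psi_0)\to aL^3/2$ as $s\to\infty$ and $\mu<a$.

Fix such an $\ve>0$. We equip $X_\ve$ with the norm given by $\|u\|^2:=q(u)+\int(U_\ve+C_1)u^2$, where $C_1$ is large. The space $X_\ve$ embeds compactly in $L^2\cap L^{r+1}$, so the gradient of $J_\ve$ is a compact perturbation of the identity. Also $J_\ve(u)\to-\infty$ as $\|u\|\to\infty$ in any finite-dimensional subspace. Suppose that $J_\ve(u)\le M$ and $|J_\ve'(u)u|\le\|u\|$. Then $\int G_\ve(u)\le M+\|u\|$, so $\|u\|_{r+1}^{r+1}\le C(1+\|u\|)$. Moreover, for every $\theta>0$,
$$
\|u\|^2\le C\|u\|_2^2+C\|u\|_{r+1}^{r+1}+\|u\|,\qquad \|u\|_2^2\le\theta\|u\|^2+C_\theta\|u\|_{r+1}^2 ,
$$
where the second inequality holds because $U_\ve\to\infty$. It follows that $\|u\|$ is bounded in terms of $M$ and $\ve$. Thus Theorem \ref{tanaka} applies. It gives a critical point $u$ with $J_\ve(u)\le\gamma k$ such that $J_\ve''(u)$ is nonpositive on a $k$-dimensional subspace. Since $U_\ve\ge0$, this implies \eqref{negative}. In the collinear case we apply the theorem in the subspace of axially symmetric functions, which the gradient of $J_\ve$ preserves.

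Finally, let $\lambda\uparrow\nu$ and take $\mu=2(\nu-\lambda)$. Then $L\to\infty$ and $\mu L^2$ is constant. We may assume that $\chi\otimes\varphi\ge c$ on a set of measure $c$, with $c>0$ independent of $\lambda$. So
$$
\gamma\le\sup_{s>0}\,Ls^2\Big(C-cL^2\,\frac{F(cs)}{s^2}\Big).
$$
Fix $\theta>0$ and let $s_0^2:=\theta/L$. For $s\le s_0$ the expression under the supremum is at most $C\theta$. For $s\ge s_0$ we have $L^2F(cs)/s^2\ge\theta^2F(cs_0)/s_0^6$, which tends to infinity, so the expression is negative for large $L$. Hence $\limsup\gamma\le C\theta$ for every $\theta>0$.
\end{proof}

\section{\texorpdfstring{$H^1$, $L^\infty$}{H1, L-infinity} and decay estimates}\label{s5}
By an \emph{approximating sequence} we mean a sequence $(u_j)$ of critical points of $J_{\ve_j}$, where $\ve_j\in[0,1]$ and $\ve_j\to0$, such that
\begin{equation}\label{level}
J_{\ve_j}(u_j)=\int G_{\ve_j}(u_j)\le\Lambda
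\end{equation}
for some $\Lambda>0$. The case $\ve_j=0$ is allowed. We write $U_j$, $f_j$, $F_j$ for $U_{\ve_j}$, $f_{\ve_j}$, $F_{\ve_j}$. In this section and the next, constants may depend on the sequence but not on $j$.

\begin{proposition}\label{bound}
Every approximating sequence satisfies $\|u_j\|_{H^1}^2+\int U_ju_j^2\le C$ and
\begin{equation}\label{sub}
|u_j(x)|\le C\|u_j\|_{L^2(B(x,1))},\qquad x\in\R^N .
\end{equation}
A subsequence converges weakly in $H^1(\R^N)$ and locally uniformly to a solution $u$ of $(E)_\lambda$ with $J(u)\le\Lambda$.
\end{proposition}
\begin{proof}
By \eqref{level},
\begin{equation}\label{measure}
|\{|u_j|>\delta\}|\le\Lambda/G(\delta)\quad\text{for every }\delta>0 .
\end{equation}
Write $f_j(u_j)=b_ju_j+h_j$. Here $b_j:=f(u_j)/u_j$ if $p=1$, while for $p>1$ we use this formula on $\{|u_j|\le1\}$ and put $b_j:=0$ elsewhere. The quotient is understood to be zero where $u_j=0$. By $(F3)$ and \eqref{level},
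$$
0\le b_j\le C,\qquad 0\le\int h_ju_j\le C,\qquad\|h_j\|_{(r+1)/r}\le C .
$$
Testing \eqref{reg} with $u_j$ gives
\begin{equation}\label{tested}
q(u_j)+\int U_ju_j^2\le\int b_ju_j^2+C .
\end{equation}
In view of \eqref{hardy}, it suffices to bound $\|u_j\|_2$. Suppose that $\|u_j\|_2\to\infty$ along a subsequence, and let $v_j:=u_j/\|u_j\|_2$. Then $\|v_j\|_{H^1}^2+\int U_jv_j^2$ is bounded.

We claim that every weak limit $v$ of a subsequence of translates $v_j(\cdot+y^j)$ is zero. By Lemma \ref{slow} we may assume that $U_j(\cdot+y^j)$ converges locally uniformly to a constant $U\in[0,\infty]$. If $U=\infty$, then $v=0$. Let $U<\infty$. We may assume that each of the vectors $y_i^j$ and $y_i^j-y_l^j$ either converges or tends to infinity. Then $V(\cdot+y^j)$ converges to some $V_0$, locally uniformly outside a finite union $S$ of affine subspaces of codimension three. We may also assume that $b_j(\cdot+y^j)$ converges weakly$^*$ in $L^\infty$ to some $b$. Then
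$$
-\Delta v+(V_0+U-\lambda-b)v=0
$$
in the connected open set $\R^N\setminus S$, where the coefficient is locally bounded. For every $\eta>0$ and large $j$ we have $\{|v_j|>\eta\}\subset\{|u_j|>1\}$. So \eqref{measure} shows that $\{v\ne0\}$ has finite measure. By unique continuation (A3), $v=0$, as claimed.

It follows from (A5) that $v_j\to0$ in $L^{r+1}(\R^N)$. Hence, by \eqref{measure} and H\"older's inequality,
$$
\limsup_{j\to\infty}\int b_jv_j^2\le f(\delta)/\delta\quad\text{for every }\delta\in(0,1).
$$
Thus \eqref{tested} gives $\limsup q(v_j)\le0$. On the other hand, $v_j\rightharpoonup0$ and $\|v_j\|_2=1$, so the spectral theorem gives $\liminf q(v_j)\ge\nu-\lambda>0$. This contradiction proves the first estimate.

Now $u_j$ solves a linear equation with the potential $V+U_j-\lambda-f_j(u_j)/u_j$. Its negative part is at most $W+C+C|u_j|^{r-1}$. The last term is bounded in $L^s$ for $s=\frac{2N}{(N-2)(r-1)}>N/2$. So (A2) gives \eqref{sub}, and $(u_j)$ is bounded in $L^\infty$. On every bounded set we now have $|\Delta u_j|\le C(1+W)$. Since $W$ is in the Kato class, the representation by Newtonian potentials shows that $(u_j)$ is locally equicontinuous. The limit of a subsequence solves $(E)_\lambda$, and $J(u)=\int G(u)\le\Lambda$ by Fatou's lemma.
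\end{proof}

By \eqref{hardy} and the $L^\infty$ bound, $u_j\in H^2_{\rm loc}(\R^N)$, and $u_j\in H^2(\R^N)$ if $\ve_j=0$. Put
$$\sigma:=(\nu-\lambda)/4$$
and fix $\delta>0$ such that $f_\ve'(s)\le\sigma$ for $|s|\le\delta$ and $\ve\in[0,1]$. We define the compact sets
$$
A_j:=\{x\in\R^N\mid|u_j(x)|\ge\delta\}.
$$
By \eqref{sub},
\begin{equation}\label{mass}
\int_{B(y,1)}u_j^2\ge c>0\quad\text{for all }y\in A_j .
\end{equation}
Hence $A_j$ is covered by at most $M$ balls of radius $2$, with $M$ independent of $j$. By Lemma \ref{channel} with $m=1$, there is a closed ball $B_0$ centered at the origin such that $q(v)\ge3\sigma\|v\|_2^2$ whenever $v$ vanishes on $B_0$. Let $D_j(x):=\operatorname{dist}(x,A_j\cup B_0)$. The following is an estimate of Agmon type \cite{Ag}.

\begin{proposition}\label{agmon}
With $\kappa:=\sqrt{\sigma/2}$, every approximating sequence satisfies
$$
\int e^{2\kappa D_j}\big(|\nabla u_j|^2+(1+W+U_j)u_j^2\big)\le C\qquad\text{and}\qquad|u_j|\le Ce^{-\kappa D_j}.
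$$
\end{proposition}
\begin{proof}
For a bounded Lipschitz function $\zeta$, testing \eqref{reg} with $\zeta^2u_j$ gives
\begin{equation}\label{local}
q(\zeta u_j)+\int\Big(U_j-\frac{f_j(u_j)}{u_j}\Big)(\zeta u_j)^2=\int|\nabla\zeta|^2u_j^2 .
\end{equation}
Take $\zeta:=e^{\kappa\min\{D_j,L\}}-1$. This function vanishes on $A_j\cup B_0$, and $|\nabla\zeta|^2\le\sigma(\zeta^2+1)$. Outside $A_j$ we have $f_j(u_j)/u_j\le\sigma$. So the left side of \eqref{local} is at least $2\sigma\|\zeta u_j\|_2^2$, and $\|\zeta u_j\|_2\le\|u_j\|_2$. Returning to \eqref{local} and using \eqref{hardy}, we bound $\|\nabla(\zeta u_j)\|_2^2$ and $\int(W+U_j)(\zeta u_j)^2$ independently of $j$ and $L$. Letting $L\to\infty$ gives the first estimate. The second then follows from \eqref{sub}.
\end{proof}

In particular, taking a constant sequence with $\ve_j=0$, we see that every solution of $(E)_\lambda$ lies in $H^2(\R^N)$ and decays exponentially.

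\section{Compactness properties of approximating sequences}\label{s6}
By Proposition \ref{agmon}, compactness can fail only if the sets $A_j$ are not uniformly bounded. The next result describes this situation.

\begin{proposition}\label{escape}
Let $(u_j)$ be an approximating sequence, and let $y^j\in A_j$ satisfy $|y^j|\to\infty$. Then there are integers $m\ge1$, $b\ge0$ with $m+b\le n$, and a number $\tau\in[0,\infty)$, such that:
\begin{itemize}
\item[$(i)$] along a subsequence, $|y_i^j|\to\infty$ for at least $m$ indices $i$;
\item[$(ii)$] there is an equilibrium with $m$ electrons and charge $Q=Z-b+\tau$.
\end{itemize}
In particular, $Q\ge Z-n+m$. If all $\ve_j$ vanish, then $\tau=0$. If the nuclei are collinear and the $u_j$ are axially symmetric, then the equilibrium lies on the axis.
\end{proposition}
\begin{proof}
We pass to subsequences without further comment.

\smallskip\noindent\emph{Step 1: the smallest diverging scale.}
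Put $y_0^j:=0\in\R^3$. For $0\le i,l\le n$ we may assume that $|y_i^j-y_l^j|$ is either bounded or tends to infinity. In the first case we write $i\sim l$. Let $\rho_j$ be the smallest of the diverging distances. We may assume that it is attained by a fixed pair of indices, and that all ratios $|y_i^j-y_l^j|/\rho_j$ converge in $[0,\infty]$. Each limit is zero if $i\sim l$, and at least one otherwise. We write $i\approx l$ if the limit is finite. Both $\sim$ and $\approx$ are equivalence relations. Let $\mathcal C$ be the $\approx$-class of the minimizing pair. It contains at least two $\sim$-classes.

The distances from $y^j$ to the centers of the balls covering $A_j$, divided by $\rho_j$, may also be assumed to converge in $[0,\infty]$. Choose $\beta\in(0,\frac1{10})$ such that $3\beta$ is smaller than every positive limit, and let $B_j:=B(y^j,2\beta\rho_j)$. Note that $|y^j|\ge\rho_j/\sqrt2$. Hence, for every $\eta\in(0,\beta]$ and large $j$, we have $D_j\ge\eta\rho_j/2$ on $B_j\setminus B(y^j,\eta\rho_j)$. By Proposition \ref{agmon},
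\begin{equation}\label{annulus}
\int_{B_j\setminus B(y^j,\eta\rho_j)}\big(|\nabla u_j|^2+(1+W+U_j)u_j^2\big)\le Ce^{-\kappa\eta\rho_j}.
\end{equation}
For large $j$ and $x\in B_j$ we also have $|x_i-x_l|\ge\rho_j/2$ if $i\not\sim l$, and $|x_i-R_\alpha|\ge\rho_j/2$ if $i\not\sim0$.

\smallskip\noindent\emph{Step 2: balance of forces.}
Call a constant vector $\xi=(\xi_1,\dots,\xi_n)\in\R^N$ \emph{admissible} if $\xi_i=\xi_l$ whenever $i\sim l$, where $\xi_0:=0$. For such $\xi$, each term of $V$ is either invariant under translations along $\xi$ or smooth in $B_j$. So $\partial_\xi V$ is smooth in $B_j$, and $|\partial_\xi V|\le C\rho_j^{-2}$ there.

Take $\zeta_j\in C_c^\infty(B_j)$ with $0\le\zeta_j\le1$, $|\nabla\zeta_j|\le C$, and $\zeta_j=1$ on $B(y^j,\beta\rho_j)$. Multiplying \eqref{reg} by $\zeta_j\partial_\xi u_j$ and integrating by parts gives
\begin{align*}
\frac12\int\zeta_j\,\partial_\xi(V+U_j)\,u_j^2
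={}&\int(\nabla u_j\cdot\nabla\zeta_j)\,\partial_\xi u_j\\
&-\int\partial_\xi\zeta_j\Big(\frac12|\nabla u_j|^2+\frac12(V+U_j-\lambda)u_j^2-F_j(u_j)\Big).
\end{align*}
For a term of $V$ that is singular in $B_j$, the integration by parts is justified by truncating the term at a large height. This preserves its invariance along $\xi$, and the truncation can be removed because $Wu_j\in L^2$. Since $|F_j(u_j)|\le Cu_j^2$, the right side is exponentially small in $\rho_j$ by \eqref{annulus}. Thus
\begin{equation}\label{balance}
\int_{|z|<2\beta}\Phi_j\,d\mu_j\to0,\qquad\text{where}\quad\Phi_j(z):=\rho_j^2\,\big(\partial_\xi(V+U_j)\big)(y^j+\rho_jz)
\end{equation}
and $\mu_j$ is the image of the measure $\zeta_ju_j^2\,dx$ under $x\mapsto(x-y^j)/\rho_j$. By \eqref{mass} and \eqref{annulus}, the measures $\mu_j$ converge to a positive multiple of the Dirac mass at $0$. Hence \eqref{balance} has the following consequence:
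\begin{equation}\label{sign}
\text{if $\Phi_j\le\Psi_j$ and $\Psi_j\to\Psi$ uniformly, with $\Psi$ continuous, then $\Psi(0)\ge0$.}
\end{equation}
We shall use this together with the formula
\begin{equation}\label{force}
\begin{aligned}
\partial_\xi(V+U_j)(x)={}&\sum_{i}\sum_\alpha Z_\alpha\frac{\xi_i\cdot(x_i-R_\alpha)}{|x_i-R_\alpha|^3}
-\sum_{1\le i<l\le n}\frac{(\xi_i-\xi_l)\cdot(x_i-x_l)}{|x_i-x_l|^3}\\
&+\sum_iw_{\ve_j}(|x_i|)\frac{\xi_i\cdot x_i}{|x_i|^3}.
\end{aligned}
\end{equation}
All the vectors $\xi$ below have $\xi_i=0$ for $i\notin\mathcal C$. After multiplication by $\rho_j^2$, the terms that couple an index in $\mathcal C$ with an index outside $\mathcal C$ tend to zero uniformly on $B_j$.

\smallskip\noindent\emph{Step 3: the class $\mathcal C$ contains $0$.}
Suppose it does not. Fix $i_0\in\mathcal C$. For $i\in\mathcal C$ we have $|y_i^j|/\rho_j\to\infty$, and we may assume that
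$$
(y_i^j-y_{i_0}^j)/\rho_j\to z_i,\qquad y_i^j/|y_i^j|\to e,
$$
where $e$ does not depend on $i$. Note that $z_i=z_l$ if and only if $i\sim l$. Take $\xi_i:=z_i-te$ for $i\in\mathcal C$, where $t>\max|z_i|$. This vector is admissible. For large $j$ we have $\xi_i\cdot x_i\le0$ on $B_j$, so the last sum in \eqref{force} is nonpositive. The first sum is $o(\rho_j^{-2})$. The second sum shows that the hypothesis of \eqref{sign} holds with
$$
\Psi(0)=-\sum_{\substack{i,l\in\mathcal C,\ i<l\\ i\not\sim l}}\frac1{|z_i-z_l|}<0 .
$$
This is a contradiction.

\smallskip\noindent\emph{Step 4: the equilibrium.}
Let $\mathcal F:=\{i\in\mathcal C\mid i\not\sim0\}$ and $m:=|\mathcal F|\ge1$. Let $b$ be the number of indices $i\ge1$ with $i\sim0$. Then $m+b\le n$ and $(i)$ holds. We may assume that $y_i^j/\rho_j\to z_i$ for $i\in\mathcal F$. Then $|z_i|\ge1$, and again $z_i=z_l$ if and only if $i\sim l$. Let $\tau\in[0,\infty]$ be given by Lemma \ref{slow}. Then $w_{\ve_j}(|x_i|)\to\tau$ uniformly on $B_j$ for $i\in\mathcal F$.

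Suppose that $\tau=\infty$. Take $\xi_i:=-z_i$ for $i\in\mathcal F$, and $\xi_i:=0$ otherwise. For $i\in\mathcal F$ and large $j$ we have $z_i\cdot x_i\ge\rho_j/2$ and $|x_i|\le C\rho_j$ on $B_j$. So $\Phi_j\to-\infty$ uniformly, which contradicts \eqref{sign}. Therefore $\tau<\infty$.

Now let $\xi$ be any admissible vector with $\xi_i=0$ for $i\notin\mathcal F$. By \eqref{force}, $\Phi_j$ converges uniformly to a continuous function whose value at $0$ is
$$
(Z-b+\tau)\sum_{i\in\mathcal F}\frac{\xi_i\cdot z_i}{|z_i|^3}-\sum_{\substack{i,l\in\mathcal F,\ i<l\\ i\not\sim l}}\frac{(\xi_i-\xi_l)\cdot(z_i-z_l)}{|z_i-z_l|^3}.
$$
The term $-b$ comes from the repulsion by the electrons $l\sim0$. Applying \eqref{sign} to $\xi$ and to $-\xi$, we see that this value is zero. Take $\xi$ equal to an arbitrary vector of $\R^3$ on one $\sim$-class in $\mathcal F$, and zero elsewhere. We obtain \eqref{equil} for the distinct points among the $z_i$, with the sizes of the $\sim$-classes as weights and with $Q=Z-b+\tau$. This proves $(ii)$.

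If all $\ve_j$ vanish, then clearly $\tau=0$. If $u_j$ is axially symmetric, the orbit of $y^j$ under the rotations is a connected subset of $A_j$, so its diameter is at most $4M$. Hence each $y_i^j$ stays at a bounded distance from the axis, and the points $z_i$ lie on the axis.
\end{proof}

\section{Proofs of the main results}\label{s7}
\subsection{The compact case}
\begin{proof}[Proof of Theorem \ref{th3}]
Let $\mathcal Z_n$ be the set of all numbers $b+Q$, where $m\ge1$, $b\ge0$, $m+b\le n$, and $Q$ is the charge of an equilibrium with $m$ electrons. This set is finite by Proposition \ref{classical}. Let $Z\notin\mathcal Z_n$. A sequence $(u_j)$ of solutions with $J(u_j)\le\Lambda$ is an approximating sequence with $\ve_j=0$. By Proposition \ref{escape}, the sets $A_j$ are uniformly bounded. So Proposition \ref{agmon} gives $|u_j(x)|\le Ce^{-\kappa|x|}$. Since the sequence was arbitrary, this bound is uniform over all solutions with $J\le\Lambda$.

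By Proposition \ref{bound}, a subsequence converges locally uniformly to a solution $u$ with $J(u)\le\Lambda$. By dominated convergence, $u_j\to u$ and $f(u_j)\to f(u)$ in $L^2(\R^N)$. The equation then gives $u_j\to u$ in the domain $H^2(\R^N)$ of $-\Delta+V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $k$. Proposition \ref{exist} gives an approximating sequence $(u_j)$ with $\Lambda=\gamma k$ that satisfies \eqref{negative}. In case $(ii)$ we take it axially symmetric.

We claim that the sets $A_j$ are uniformly bounded. If not, Proposition \ref{escape} gives points $y^j\in A_j$ and an equilibrium with $m\le n$ electrons and charge
\begin{equation}\label{charge}
Q\ge Z-n+m>m-1 .
\end{equation}
In cases $(i)$ and $(ii)$ this contradicts the corresponding parts of Proposition \ref{classical}. In case $(iii)$, the convex function $m\mapsto n-m+(m-1)^2/4$ is smaller than $Z$ at $m=1$ and at $m=n$, and therefore on all of $[1,n]$. So $Q>(m-1)^2/4$, which contradicts Proposition \ref{classical}$(iii)$.

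In case $(iv)$, \eqref{charge} and Proposition \ref{classical}$(i)$ give $m\ge12$. Hence, for each fixed large $T$, we have $B(y^j,T)\subset\Omega_{12}(T)$ for large $j$ in the subsequence. Apply \eqref{local} with a cutoff $\zeta$ that is supported in $B(y^j,T)$, equals $1$ on $B(y^j,1)$, and satisfies $|\nabla\zeta|\le2/T$. Since $(u_j)$ is bounded in $L^\infty$, we have $f_j(u_j)/u_j\le a+o(1)$ uniformly. Lemma \ref{channel} gives
$$
\big(E_{n-12}-\lambda-a-C/T-o(1)\big)\|\zeta u_j\|_2^2\le C/T^2 .
$$
For large $T$ this contradicts \eqref{mass}. The claim is proved.

By Propositions \ref{bound} and \ref{agmon}, a subsequence of $(u_j)$ converges uniformly on $\R^N$ to a solution $u$ of $(E)_\lambda$ with $J(u)\le\gamma k$. Hence $f_j'(u_j)\to f'(u)$ uniformly. By \eqref{negative}, the $k$th min-max value of $-\Delta+V-f'(u)$ is at most $\lambda$. Since $\lambda<\nu$, this means that $d(V-f'(u),\lambda)\ge k$. Lemma \ref{index}$(ii)$ now gives $k\le C_\lambda(1+J(u))$. So $u$ has all the properties required of the $k$th solution.
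\end{proof}

\subsection{Frequencies near the ionization threshold}
Here an approximating sequence may lose compactness. However, at least two electrons are far from the nuclei in every part that escapes. Such a part costs a fixed amount of energy for each unit of Morse index, uniformly in $\lambda$. The test functions of Section \ref{s4}, in which only one electron is far away, cost much less.

\begin{proof}[Proof of Theorem \ref{th2}]
The case $n=1$ is contained in Theorem \ref{th1}, so let $n\ge2$. By (A1), $E_{n-2}>\nu$. By Lemma \ref{channel} and \eqref{hardy}, there are $c_0,T_1>0$, depending only on $V$, such that for all $\lambda<\nu$
\begin{equation}\label{two}
q(v)\ge q_V(v)-\nu\|v\|_2^2\ge3c_0\|v\|_{H^1}^2\quad\text{if $v$ vanishes outside }\Omega_2(T_1).
\end{equation}
Let $K_0$ be the constant of Lemma \ref{index}$(i)$ for this $c_0$. It does not depend on $\lambda$. By Proposition \ref{exist}, there is $\lambda_0\in(\nu-a,\nu)$ such that
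\begin{equation}\label{half}
K_0\,\gamma(\lambda)\le\tfrac12\quad\text{for }\lambda\in(\lambda_0,\nu).
\end{equation}
Fix such a $\lambda$ and fix $k\ge1$. Let $(u_j)$ be an approximating sequence with $\Lambda=\gamma k$ that satisfies \eqref{negative}. We may assume that it converges locally uniformly to a solution $u$ of $(E)_\lambda$ with $J(u)\le\gamma k$. It remains to bound $J(u)$ from below.

Let $\varrho(x)$ be the second largest of the numbers $|x_1|,\dots,|x_n|$. This function is $1$-Lipschitz, and $\Omega_2(T)=\{\varrho>T\}$. For sufficiently large $T\ge T_1$ we can therefore find Lipschitz functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and
$$
\chi_1=0\text{ outside }\Omega_2(T),\qquad\chi_2=0\text{ on }\Omega_2(2T),\qquad|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\min\{c_0,\sigma\}.
$$
The sets $A_j\setminus\Omega_2(2T)$ lie in a fixed ball. Indeed, otherwise Proposition \ref{escape} would give an equilibrium with $m=1$ and $Q\ge Z-n+1>0$, which is impossible. On that ball $f_j'(u_j)\to f'(u)$ uniformly, and outside $A_j$ we have $f_j'(u_j)\le\sigma$. Using also $f'\ge0$ and the $L^\infty$ bound, we obtain for large $j$
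$$
f_j'(u_j)\le f'(u)+\sigma\ \text{ on }\{\chi_2\ne0\},\qquad f_j'(u_j)\le f'(u_j)+c_0\ \text{ on }\R^N .
$$
For $v\in H^1(\R^N)$ write $v_1:=\chi_1v$ and $v_2:=\chi_2v$. By \eqref{ims} and \eqref{two},
\begin{align*}
q(v)-\int f_j'(u_j)v^2\ \ge{}&\ \Big[c_0\|v_1\|_{H^1}^2-\int f'(u_j)v_1^2\Big]\\
&+\Big[q_V(v_2)-\int f'(u)v_2^2-(\lambda+2\sigma)\|v_2\|_2^2\Big].
\end{align*}
By Lemma \ref{index}$(i)$ and \eqref{half}, the first bracket is positive definite in $v_1$ on a subspace of codimension at most $K_0\gamma k\le k/2$. Since $\lambda+2\sigma<\nu$, the second is positive definite in $v_2$ on a subspace of codimension $d(V-f'(u),\lambda+2\sigma)$. So the left side is positive definite on a subspace whose codimension is at most the sum of these two numbers. Comparing with \eqref{negative} and using Lemma \ref{index}$(ii)$, we get
$$
k/2\le d(V-f'(u),\lambda+2\sigma)\le C_{\lambda+2\sigma}\,\big(1+J(u)\big).
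$$
The constant is independent of $k$, so \eqref{energy} follows.
\end{proof}

\appendix
\section{Appendix}
\noindent\textbf{Linear theory.} We have used the following known results, in which $N\ge3$.
\begin{itemize}
\item[(A1)] \emph{The HVZ and Zhislin theorems} \cite{Zh,RS,HS}. The operator with $m\ge1$ electrons has essential spectrum $[E_{m-1},\infty)$. If $Z>m-1$, then $E_m<E_{m-1}$. In that case $E_m$ is a simple eigenvalue, and its eigenfunction can be taken positive, bounded and continuous \cite{RS,Si}.
\item[(A2)] \emph{The subsolution estimate} \cite[Th.~C.1.1, C.1.2]{Si}. Let $P$ be locally in the Kato class. Suppose that $P_-\le P_1+P_2$, where $P_1$ is in the Kato class and $P_2\in L^s(\R^N)$ with $s>N/2$. Then every solution $u\in H^1_{\rm loc}(\R^N)$ of $-\Delta u+Pu=0$ is continuous and satisfies $|u(x)|\le C\|u\|_{L^2(B(x,1))}$. The constant depends only on $N$, $P_1$, $s$ and a bound for $\|P_2\|_s$.
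\item[(A3)] \emph{Unique continuation} \cite{dFG,JK}. Let $\Omega$ be open and connected, and let $P\in L^\infty_{\rm loc}(\Omega)$. If a solution $u\in H^1_{\rm loc}(\Omega)$ of $-\Delta u+Pu=0$ vanishes on a set of positive measure, then $u=0$.
\item[(A4)] \emph{The Cwikel--Lieb--Rozenblum inequality} \cite[Th.~XIII.12]{RS}. If $0\le P\in L^{N/2}(\R^N)$, then the form $\int(|\nabla v|^2-Pv^2)$ is nonnegative on a subspace of $H^1(\R^N)$ of codimension at most $C_N\int P^{N/2}$.
\item[(A5)] \emph{The vanishing lemma} \cite[Lem.~I.1]{Li84}. If $(v_j)$ is bounded in $H^1(\R^N)$ and $\sup_y\int_{B(y,1)}v_j^2\to0$, then $v_j\to0$ in $L^s(\R^N)$ for $2<s<2N/(N-2)$.
\end{itemize}

\medskip
\noindent\textbf{Critical points with large Morse index.} The following is a form of the symmetric mountain pass theorem due to Tanaka; see also Bahri and Lions \cite{BL}. The use of eigenvalue bounds to turn Morse index estimates into energy estimates, as in Lemma \ref{index}, also goes back to these two papers.

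\begin{theorem}[{\cite[Th.~B]{Ta}}]\label{tanaka}
Let $X$ be an infinite-dimensional separable Hilbert space, and let $I\in C^2(X,\R)$ be even, with $I(0)=0$. Assume that:
\begin{itemize}
\item[$(a)$] $\nabla I-\mathrm{id}$ is a compact map;
\item[$(b)$] on each finite-dimensional subspace, $I$ is negative outside a bounded set;
\item[$(c)$] for each $M$, the set $\{u\mid I(u)\le M,\ |I'(u)u|\le\|u\|\}$ is bounded.
\end{itemize}
Then, for each $k$-dimensional subspace $Y\subset X$, there is a critical point $u$ such that $I(u)\le\max_YI$ and $I''(u)$ is nonpositive on a $k$-dimensional subspace.
\end{theorem}

In \cite{Ta} one fixes an increasing sequence of subspaces $X_1\subset X_2\subset\cdots$ with $\dim X_i=i$ and dense union. In place of $(c)$, one assumes the Palais--Smale condition for $I$, for each restriction $I|_{X_i}$, and along the sequence of these restrictions. All three follow from $(a)$ and $(c)$. The critical value is bounded there by the $k$th symmetric minimax level, which is at most $\max_{X_k}I$. We take $X_k=Y$.

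\end{document}
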